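# Order-Oblivious Pricing for Matroid-Constrained Sellers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a seller who posts one personalized price per buyer and then serves buyers as they arrive, subject to a matroid constraint of rank $k$. Such static prices approximate the optimal revenue within a factor of $O(\log k)$, and the best previous lower bound falls short of this by a doubly logarithmic factor. We show that the answer is $\Theta(\log k)$, for both revenue and welfare. The lower bound holds over every field, with polynomially many buyers, even when valuations are IID and regular and buyers arrive in uniformly random order. With two-point valuations it holds for an arrival order known in advance. We then give two tight refinements. For matroids represented with $d$ nonzero entries per column, the gap is $\Theta(\min\{d,\log k\})$, where the previous guarantee was exponential in $d$. For a seller who may adaptively post $r$ price vectors, it is $\Theta(\log(2k/r))$. A constant-factor guarantee therefore requires a number of price changes linear in the rank.

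**Keywords:** posted prices, matroids, prophet inequalities, min-buying

## 1. Introduction

In an order-oblivious posted-price mechanism (OPM), a seller fixes a price for each of $n$ buyers before any of them arrives. A buyer who is willing to pay is served whenever this is still feasible. The seller does not control the arrival order, and in the worst case the cheapest offers are accepted first. When the objective is welfare, the same rule is called a *non-adaptive threshold algorithm* for the prophet inequality.

Chawla et al. (2010) introduced OPMs. They proved an $O(\log k)$ approximation when the feasible sets form a matroid of rank $k$, and asked whether a constant is possible. A constant does become possible if the seller can choose the order (Chawla et al. 2010, Yan 2011), change prices after every sale (Kleinberg and Weinberg 2012), or refuse feasible buyers (Feldman et al. 2016). For static prices alone, Feldman et al. (2016) proved a lower bound of $\Omega(\log n/\log\log n)$. To our knowledge, the correct order of the gap has remained open.

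Closely related is the work of Cui et al. (2026) on *min-buying* customers, whose pricing problem is an OPM for a single unit. Their key observation is that a cheap acceptable offer pre-empts every more expensive one. As a result, price tiers interact through a single scalar, and personalized prices add little to a uniform price. We build a matroid out of $k$ such single-unit markets, nested along a tree. Each market is controlled by one scalar, which measures the pressure from cheaper buyers. Keeping a market profitable imposes a budget on all cheaper tiers, and we show that these budgets cannot be met at many scales at once.

### 1.1. Our Contributions

1. We determine the worst-case gap of static pricing on matroids to be $\Theta(\log k)$. The lower bound holds for IID regular valuations in random order (cf. Theorem 1), and for two-point valuations in a known order (cf. Theorem 2). The instances have $n=\mathrm{poly}(k)$ buyers, so the gap in terms of $n$ is $\Theta(\log n)$.

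2. We determine how the gap shrinks with structure and with adaptivity. It is $\Theta(\min\{d,\log k\})$ for $d$-column-sparse matroids (cf. Theorem 3). It is $\Theta(\log(2k/r))$ when $r$ price vectors are allowed (cf. Theorem 4).

These results apply to both revenue and welfare. They are tight up to universal constants, which we have not optimized.

### 1.2. Literature Review

**Non-Adaptive Prophet Inequalities.** Constant guarantees are known for uniform and partition matroids (Chawla et al. 2010), graphic matroids (Chawla et al. 2020), and regular matroids (Pashkovich and Sayutina 2023). The last paper also gives the factor $2^{d+2}d$ for $d$-column-sparse matroids. Our factor $4ed$ refines the orientation and random-cut method of the latter two papers.

The closest earlier result is the lower bound of Feldman et al. (2016). The idea of letting cheap elements span valuable ones appears there and in the "hat" graph of Babaioff et al. (2007). The new feature of our construction is that each tier interferes with all more valuable tiers at graded strengths. This lets the rank grow by only a constant factor per tier.

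**Uniform and Limited Pricing.** Cui et al. (2026) show that a uniform price is the best single-unit OPM for IID valuations. For regular valuations they find its tight guarantee through a scalar recursion under cumulative budgets. They also obtain a logarithmic separation from equal-revenue tiers. We borrow this last idea, although we do not invoke their theorems. Huang (2026) studies how many price levels per item are needed in a different model, multi-unit combinatorial auctions.

### 1.3. Paper Outline

Section 2 sets up the model. Section 3 proves the lower bounds for static prices, and Section 4 gives the matching guarantees and their refinements. Section 5 concludes. Proofs of the lemmas are in the Appendix.

## 2. Model and Preliminaries

Buyers $i\in[n]$ have independent non-negative valuations $V_i$ with finite means. The set of served buyers must be independent in a matroid $\mathcal M$ of rank $k$. We write $P(\mathcal M)$ for the convex hull of the indicator vectors of independent sets. The matroid is *$d$-column-sparse* if it is represented over some field by a matrix with at most $d$ nonzero entries per column.

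The seller posts prices $\mathbf p\in[0,\infty]^n$, possibly at random. Buyer $i$ is *active* if $V_i>p_i$. A tie is resolved by an independent coin whose bias the seller chooses along with the price. An arriving active buyer is served whenever the served set remains independent. Equivalently, an active buyer is served exactly when the earlier active buyers do not span that buyer.

We write $\mathcal W(\mathbf p)$ and $\mathcal R(\mathbf p)$ for expected welfare and revenue. The benchmarks are the expected maximum value of an independent set, $\mathcal W_{OPT}$, and the revenue of the optimal truthful mechanism, $\mathcal R_{OPT}$ (Myerson 1981). We have $\mathcal R(\mathbf p)\le\mathcal W(\mathbf p)$ and $\mathcal R_{OPT}\le\mathcal W_{OPT}$. A lower bound on $\mathcal R_{OPT}/\mathcal W(\mathbf p)$ therefore applies to both objectives. In lower bounds we may condition on the seller's randomness and treat prices as fixed.

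### 2.1. Preliminaries

The lower bounds rest on one elementary estimate. For a set $D$ of buyers let $M(D):=\max_{i\in D}V_i$, with $M(\emptyset):=0$.

**Lemma 1 (Maximum on an Event).** *Suppose $\Pr(V_i>v)\le s_i/v^2$ for all $v>0$, and let $s(D):=\sum_{i\in D}s_i$. Then every event $A$ satisfies*
$$\mathbb E[M(D)\mathbf 1_A]\le 2\sqrt{s(D)\Pr(A)}.$$

The upper bounds use the standard ex ante relaxation (Chawla et al. 2010, Yan 2011). Let $Y_i$ be the *reward* of buyer $i$. It is zero if $i$ is inactive, and otherwise equals $V_i$ for welfare or $p_i$ for revenue.

**Lemma 2 (Ex Ante Prices).** *For either objective, there are independently drawn prices such that the vector $x_i:=\Pr(i\text{ is active})$ lies in $P(\mathcal M)$ and $\sum_i\mathbb E[Y_i]$ is at least the benchmark.*

We also cite two results. In both, $A$ is a random set that contains each buyer $i$ independently with probability $x_i$.

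**Fact 1** (Calinescu et al. 2007, Yan 2011). *If $x\in P(\mathcal M)$, then $\mathbb E[\mathrm{rank}(A)]\ge(1-1/e)\sum_i x_i$.*

**Fact 2** (Feldman et al. 2016). *If $x\in b\,P(\mathcal M)$ with $b\in(0,1)$, there is a downward-closed family $\mathcal F\ni\emptyset$ of independent sets with the following property. For each $i$ with $x_i>0$, with probability at least $1-b$, every $I\in\mathcal F$ contained in $A$ satisfies $I\cup\{i\}\in\mathcal F$.*

## 3. Static Pricing vs. Optimal Mechanisms

### 3.1. IID Valuations

**Theorem 1 (IID Valuations).** *For every field and every $d\ge1$, there is a $d$-column-sparse matroid over that field with rank $k=(8^d-1)/7$ and at most $2k^{7/3}$ buyers, together with IID regular valuations, such that the following holds. When buyers arrive in uniformly random order,*
$$\mathcal R_{OPT}\ge(1-1/e)\,d\qquad\text{and}\qquad \mathcal W(\mathbf p)\le 80\quad\text{for every }\mathbf p .$$

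The gap is thus at least $d/127=\Omega(\log k)$. On this instance the uniform price $1$ already earns at least $1-1/e$, so personalization gains only a constant factor. This echoes the optimality of uniform pricing that Cui et al. (2026) prove for one unit.

### 3.2. Proof of Theorem 1

The proof has four steps. We first construct instances in which $d$ tiers contribute equally to the optimum (cf. Lemma 3). We then split the matroid into single-unit markets (cf. Lemma 4). Next, we show that a profitable market imposes a budget on cheaper buyers (cf. Lemmas 5 and 6). Last, we show that the profitable markets have small total weight (cf. Lemma 7).

#### 3.2.1. Tree Instances

Take a complete 8-ary tree with depths $0,\dots,d-1$. It has $k$ nodes. A node $u$ at depth $\ell$ has *weight* $\omega(u):=8^{-\ell}$, which is the probability that a uniformly random root-to-leaf path visits $u$. Each level has total weight one. Any *antichain*, meaning a set in which no node is an ancestor of another, has total weight at most one.

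Vectors have one coordinate per node, with unit vectors $\mathbf e_u$. Let $u^h$ be the ancestor $h$ steps above $u$. For each node $u$ at depth $\ell$ and each string $c\in\{0,1\}^\ell$, there is a nonempty *class* of buyers located at $u$. All of them are represented by
$$\mathbf a(u,c):=\mathbf e_u+\sum_{h=1}^{\ell}c_h\,\mathbf e_{u^h}.$$
This matroid is $d$-column-sparse and has rank $k$.

We call it a *tree instance* if there are numbers $s_i$ such that
$$\Pr(V_i>v)\le \frac{s_i}{v^2}\quad\text{for all }v>0,\qquad \sum_{i\in\text{class }(u,c)}s_i=2^{-\ell}\omega(u)^2. \tag{1}$$
We use two tree instances.

- In the **IID instance**, each class at depth $\ell$ has $128^{d-1-\ell}$ buyers. All buyers have $\Pr(V_i>v)=\min\{1,s/v^2\}$, where $s:=128^{-(d-1)}$. The revenue-quantile function $\sqrt{sq}$ is concave, so the distribution is regular. The number of buyers is $\sum_\ell 16^\ell\,128^{d-1-\ell}\le 2k^{7/3}$.
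- In the **two-point instance**, each class has one buyer. The valuation is $\omega(u)$ with probability $2^{-\ell}$ and zero otherwise. The number of buyers is $\sum_\ell16^\ell\le 2k^{4/3}$.

**Lemma 3 (Optimal Revenue).** *Both instances satisfy $\mathcal R_{OPT}\ge(1-1/e)\,d$.*

This revenue comes from selling at most once at each node. Static prices cannot enforce that restriction, as the next example shows.

**Example 1 (Cheap Pairs Displace a Valuable Buyer).** Take the two-point instance with $d=2$. The root buyer has value $1$. Each of the eight children has two buyers, who together span the root buyer. Selling at most once per node earns $1+3/4$.

Now price every buyer at their positive value, and let the children arrive first. The root buyer is served with probability $(3/4)^8\approx0.10$, and revenue falls to about $0.96$. The seller can instead protect the root by withdrawing one offer at each child, which earns $1+1/2$. In a deeper tree, each protected ancestor halves the set of usable classes again. ∎

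#### 3.2.2. Reduction to Single-Unit Markets

Call a vector *$w$-led* if it is supported on the path from the root to $w$ and its $w$-coordinate is nonzero. Node $w$ is *closed* once the span of the served buyers contains a $w$-led vector. Let $D_w$ be the set of buyers located at $w$ or below it.

**Lemma 4 (Reduction to Single-Unit Markets).** *Every sale closes exactly one new node $w$, and the buyer belongs to $D_w$.*

Each node is therefore a market with one unit to sell. Let $Z_w$ be the valuation of the buyer who closes $w$, or zero if nobody does. By (1),
$$s(D_w)\le\sum_{h\ge0}8^h\,64^{-h}\,\omega(w)^2=\tfrac87\,\omega(w)^2,\qquad\text{so}\qquad 2\sqrt{s(D_w)}\le2.2\,\omega(w). \tag{2}$$
Define the *yield* of $w$ as $\beta_w:=\mathbb E[Z_w]/(2.2\,\omega(w))$. Lemma 1 gives $\beta_w\le1$. With $U(\delta):=\{w:\beta_w>\delta\}$, we obtain
$$\mathcal W(\mathbf p)=\sum_w\mathbb E[Z_w]=2.2\int_0^1\omega\big(U(\delta)\big)\,d\delta. \tag{3}$$

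#### 3.2.3. A Budget for Cheaper Buyers

Fix a node $w$, a descendant $u$ at distance $h\ge1$, and a prefix $\sigma\in\{0,1\}^{h-1}$. For $b\in\{0,1\}$, let the *block* $B_b$ consist of the buyers at $u$ whose string begins with $(\sigma,b)$. We call $(B_0,B_1)$ a *pair of $w$ at distance $h$*. The blocks of $w$ partition the buyers strictly below $w$.

The difference between a vector from $B_1$ and a vector from $B_0$ is $w$-led. Hence $w$ is closed once an active buyer has arrived from each block of some pair. Such a pair plays the role of a cheap acceptable item for a min-buying customer. Let $\pi(B)$ be the probability that $B$ contains an active buyer, and define the *pressure*
$$\Lambda_w:=\sum_{(B_0,B_1)\text{ a pair of }w}\pi(B_0)\,\pi(B_1).$$

**Lemma 5 (Pressure Budget).** *In a tree instance with uniformly random order, every $w\in U(\delta)$ satisfies $\Lambda_w\le24\,\delta^{-5}$.*

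As in Example 1, the seller can meet this budget by keeping one block of each pair nearly inactive. In each pair, call the block with the smaller $\pi$ *light* and the other *heavy*, breaking ties arbitrarily. Let $G(B)$ be the largest valuation of an active buyer in $B$, or zero if there is none.

**Lemma 6 (Light Blocks).** *For every node $w$ of a tree instance and every $h\ge1$, the light blocks of $w$ at distance $h$ satisfy*
$$\sum_B\mathbb E[G(B)]\le(2\Lambda_w)^{1/4}\,2^{-h/2}\,\omega(w).$$

#### 3.2.4. Bound for Tree Instances

Consider a node with many profitable ancestors. Its buyers who are light for a distant profitable ancestor contribute little, by Lemmas 5 and 6. Those who are heavy for $t$ ancestors occupy only a $2^{-t}$ fraction of the classes. Such a node can therefore rarely be profitable itself. We make this precise by splitting $U(\delta)$ into generations, a standard device for packing estimates in dyadic harmonic analysis.

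**Lemma 7 (Packing Bound).** *In a tree instance with uniformly random order, for all prices and all $\delta\in(0,1)$,*
$$\omega\big(U(\delta)\big)\le23+9\log_2(1/\delta).$$

The bound does not depend on the depth of the tree. Substituting it into (3) gives, for every tree instance,
$$\mathcal W(\mathbf p)\le2.2\,\big(23+9/\ln2\big)<80. \tag{4}$$
Together with Lemma 3, this proves Theorem 1. ∎

### 3.3. Known Arrival Order

In Theorem 1 the seller does not know the order when setting prices. With non-identical valuations, the gap persists even when the order is known.

**Theorem 2 (Known Order).** *In the two-point instance, fix any order in which deeper buyers arrive first. Then $\mathcal R_{OPT}\ge(1-1/e)\,d$, while $\mathcal W(\mathbf p)\le80$ for every $\mathbf p$.*

*Proof.* Deactivating a buyer of value zero only shrinks the span that later buyers face, so it cannot lower welfare. We may therefore assume that all prices are positive. Every active buyer at $u$ then has value $\omega(u)$, so the active buyers arrive in non-decreasing order of value.

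By the greedy property of matroids, the served set is a minimum-value basis of the active set. Any other order also serves a basis of that set. Welfare in the given order is thus at most welfare in random order, and (4) applies. The bound on $\mathcal R_{OPT}$ is Lemma 3. ∎

## 4. Matching Guarantees

The guarantees in this section hold for every arrival order, even one chosen after all valuations and prices are seen.

### 4.1. Column-Sparse Matroids

**Theorem 3 (Column-Sparse Matroids).** *For either objective and every $d$-column-sparse matroid, static prices earn at least a $1/(4ed)$ fraction of the benchmark.*

Combine this with Theorem 1 and the case $r=1$ of Theorem 4 below. The worst-case gap for sparsity at most $d$ and rank at most $k$, where $k\ge2$, is then $\Theta(\min\{d,\log k\})$.

*Proof.* Start from the prices of Lemma 2, discarding buyers with $x_i=0$. Write $x$ as a convex combination of independent sets. The columns of an independent set contain a nonzero maximal minor, so they can be matched to distinct rows along nonzero entries. Averaging these matchings gives numbers $x_{ij}\ge0$, supported on the nonzero entries, with
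$$\sum_jx_{ij}=x_i\quad\text{for each buyer }i,\qquad\sum_ix_{ij}\le1\quad\text{for each row }j.$$

Make the following choices independently. Give buyer $i$ the *head* $j$ with probability $x_{ij}/x_i$. Toss a fair coin for each buyer. Mark each row with probability $1/d$. Keep the price of $i$ if the coin succeeds and the head of $i$ is the unique marked row in the support of column $i$. Set all other prices to $\infty$.

Condition on $i$ having head $j$, and consider three events.

1. Row $j$ is the unique marked row in the support of column $i$. This has probability at least $\frac1d(1-\frac1d)^{d-1}\ge\frac1{ed}$.
2. The coin of $i$ succeeds. This has probability $1/2$.
3. No other buyer has head $j$, has a successful coin, and is active at the original price. This has probability at least $1-\frac12\sum_{i'}x_{i'j}\ge\frac12$.

These events are independent of each other and of $Y_i$. When all three occur, every other active buyer with a retained price has a zero in row $j$. So $i$ is served whenever active, in any order. The expected reward is therefore at least $\sum_i\mathbb E[Y_i]/(4ed)$. ∎

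### 4.2. Limited Repricing

Now let the seller replace the whole price vector after any arrival, based on everything observed so far. At most $r$ vectors may be used in total. Static pricing is the case $r=1$.

**Theorem 4 (Limited Repricing).** *Let $1\le r\le k$. For either objective, the worst-case gap of $r$ price vectors over matroids of rank at most $k$ is at least $\frac1{129}\lfloor\log_{16}(k/r)\rfloor$ and at most $10+2\ln(k/r)$. The lower bound holds for a known arrival order.*

The gap is always at least one, so it is $\Theta(\log(2k/r))$. For $r=1$ the upper bound recovers the guarantee of Chawla et al. (2010). At the other extreme, a constant guarantee needs $\Omega(k)$ price vectors, as many as repricing after every sale up to a constant factor.

*Proof.* **Lower bound.** Let $d:=\lfloor\log_{16}(k/r)\rfloor$, and assume $d\ge1$. Take the direct sum of $m:=rd$ independent copies of the two-point instance. Its rank is at most $r\,16^d\le k$. The copies arrive one after another, each in the order of Theorem 2.

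For each copy, consider the welfare it would produce if the prices in force at its start were never changed. Those prices are independent of the copy's valuations, so this welfare has mean at most $80$. It equals the actual welfare in all but at most $r-1$ copies.

By Lemma 4, no copy ever produces more than $\sum_w\omega(w)=d$. Total expected welfare is thus at most $80m+rd=81m$. On the other hand, $\mathcal R_{OPT}\ge(1-1/e)\,dm$. The ratio is at least $d/129$.

**Upper bound.** Start from Lemma 2. For any $\tau\ge0$, the seller can arrange that exactly the buyers with $Y_i>\tau$ are active. For revenue, withdraw every price that is at most $\tau$. For welfare, replace every such price by $\tau$ and refuse ties. We call this *cutting at $\tau$*. Define
$$N(\tau):=\sum_i\Pr(Y_i>\tau)\le k,\qquad Q:=\sup_\tau\tau N(\tau),\qquad\tau_0:=\inf\{\tau\ge0:N(\tau)\le r\}.$$
Then $N(\tau_0)\le r$ and $\tau_0\le Q/r$. Let $\mathrm{ALG}$ be the supremum of the rewards that can be guaranteed with $r$ vectors.

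After cutting at $\tau$, the served set is a basis of the active set, and each sale earns more than $\tau$. Fact 1 gives $\mathrm{ALG}\ge(1-1/e)Q$. Moreover,
$$\sum_i\mathbb E[Y_i\mathbf 1\{Y_i\le\tau_0\}]\le\int_0^{\tau_0}N(\tau)\,d\tau\le\int_0^{Q/r}\min\{k,Q/\tau\}\,d\tau=Q\big(1+\ln(k/r)\big). \tag{5}$$

For the remaining rewards, cut at $\tau_0$ and withdraw each price independently with probability $3/4$. Let $A$ be the set of buyers who would accept the resulting prices. Its marginals lie in $\frac14P(\mathcal M)$, and $\mathbb E|A|\le r/4$. Take $\mathcal F$ from Fact 2 with $b=1/4$.

When the served set is $S$, post buyer $i$'s price if $S\cup\{i\}\in\mathcal F$, and post $\infty$ otherwise. Update the vector only after the first $r-1$ sales. A buyer $i\in A$ is then served if both of the following hold:

- $|A\setminus\{i\}|<r$;
- $I\cup\{i\}\in\mathcal F$ for every $I\in\mathcal F$ contained in $A\setminus\{i\}$.

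Each condition fails with probability at most $1/4$, by Markov's inequality and Fact 2. Both depend only on the other buyers. Hence
$$\mathrm{ALG}\ge\tfrac18\sum_i\mathbb E[Y_i\mathbf 1\{Y_i>\tau_0\}].$$
Combining this with (5), the benchmark is at most
$$\Big(8+\tfrac e{e-1}\big(1+\ln(k/r)\big)\Big)\mathrm{ALG}\le\big(10+2\ln(k/r)\big)\mathrm{ALG}.\qquad∎$$

## 5. Conclusion

Static personalized prices lose a factor of $\Theta(\log k)$ on matroids. Identical valuations, regularity, random arrival and binary representability do not remove this loss, even in combination. The cause is the pre-emption that governs min-buying for one unit, repeated at every scale of a tree.

Two questions remain. The first is the leading constant in front of $\log k$. The second is the value of $r$ price vectors under random arrival, since the lower bound in Theorem 4 uses an adversarial order.

## Appendix. Omitted Proofs

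### A.1. Omitted Proofs from Section 2

*Proof of Lemma 1.* By the union bound,
$$\mathbb E[M(D)\mathbf 1_A]=\int_0^\infty\Pr\big(A,\ M(D)>v\big)\,dv\le\int_0^\infty\min\Big\{\Pr(A),\frac{s(D)}{v^2}\Big\}\,dv=2\sqrt{s(D)\Pr(A)}.\qquad∎$$

*Proof of Lemma 2.* Let $x_i$ be the probability that the benchmark serves $i$. Then $x\in P(\mathcal M)$.

For welfare, choose the price and tie-breaking rule that activate the top $x_i$ quantile of $V_i$. This event carries the largest expected value among all events of probability $x_i$.

For revenue, Myerson's mechanism can be taken to be deterministic and truthful. It offers $i$ a threshold price and a tie-breaking rule that depend only on the other valuations. Compute these from a fresh sample of the other valuations, drawn independently for each $i$. This preserves both the acceptance probability and the expected payment of $i$. ∎

### A.2. Omitted Proofs from Section 3

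*Proof of Lemma 3.* First note that vectors led by distinct nodes are linearly independent. Indeed, take a nontrivial linear combination, and let $w$ be a deepest leading node that appears in it. Only the $w$-led vector has a nonzero $w$-coordinate, so the combination is nonzero.

Offer the price $\omega(u)$ to the buyers at $u$ one at a time, stopping after the first sale at $u$. This mechanism is truthful, and it is feasible by the observation above. Let $N_u$ be the number of buyers at $u$. In both instances, each of them has $V_i\ge\omega(u)$ with probability $1/N_u$. A sale at $u$ therefore occurs with probability at least $1-1/e$. Summing over nodes and using $\sum_u\omega(u)=d$ gives the claim. ∎

*Proof of Lemma 4.* Let $H$ be the span of the served buyers. Vectors led by distinct nodes are independent, so at most $\dim H$ nodes are closed. We show by induction that equality holds.

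Suppose a buyer at $u$ is served. Their vector $\mathbf a$ is $u$-led and lies outside $H$. Starting from $\mathbf a$, repeat the following step. If the current vector is led by a closed node $w$, subtract a multiple of a $w$-led vector in $H$ to cancel the $w$-coordinate. The result still lies outside $H$, so it is nonzero. It is supported on the proper ancestors of $w$, so it is led by one of them.

The process ends with a vector in the span of $H$ and $\mathbf a$ that is led by a node not previously closed. That node is $u$ or an ancestor of $u$. The dimension has grown by exactly one, so no other node becomes closed. ∎

*Proof of Lemma 5.* Generate the order from independent uniform arrival times in $[0,1]$, and fix $t\in(0,1)$. A block $B$ has an active buyer who arrives by time $t$ with probability at least $t\,\pi(B)$. The blocks of $w$ are disjoint, so these events are independent. The served buyers span all active buyers who have arrived, and hence
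$$\Pr(w\text{ is not closed by time }t)\le\prod_{(B_0,B_1)}\big(1-t^2\pi(B_0)\pi(B_1)\big)\le e^{-t^2\Lambda_w}.$$

Let $V_i'$ equal $V_i$ if $i$ arrives by time $t$, and zero otherwise. Then $\Pr(V_i'>v)\le ts_i/v^2$. By Lemma 4,
$$Z_w\le\max_{i\in D_w}V_i'+M(D_w)\,\mathbf 1\{w\text{ is not closed by time }t\}.$$
Applying Lemma 1 and (2) to each term gives
$$\beta_w\le\sqrt t+e^{-t^2\Lambda_w/2}.$$

Suppose $\beta_w>\delta$, and take $t=\delta^2/4$. Then $e^{-\delta^4\Lambda_w/32}>\delta/2$. Using $\ln z\le z/e$,
$$\Lambda_w<32\,\delta^{-4}\ln(2/\delta)\le(64/e)\,\delta^{-5}\le24\,\delta^{-5}.\qquad∎$$

*Proof of Lemma 6.* By (1), a block $B$ of $w$ at distance $h$ has $s(B)=2^{-h}\,64^{-h}\,\omega(w)^2$. If $B$ is the light block of the pair $(B_0,B_1)$, then $\pi(B)^2\le\pi(B_0)\pi(B_1)$. Apply Lemma 1 to the event that $B$ contains an active buyer. This gives
$$\mathbb E[G(B)]\le2\cdot2^{-h/2}\,8^{-h}\,\omega(w)\,\big(\pi(B_0)\pi(B_1)\big)^{1/4}.$$

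There are at most $8^h\,2^{h-1}=16^h/2$ pairs at distance $h$. By Hölder's inequality, their sum satisfies
$$\sum\big(\pi(B_0)\pi(B_1)\big)^{1/4}\le(16^h/2)^{3/4}\Lambda_w^{1/4}=2^{-3/4}\,8^h\,\Lambda_w^{1/4}.$$
Combining the two estimates proves the lemma. ∎

*Proof of Lemma 7.* Let $U_m$ be the set of nodes in $U(\delta)$ that have exactly $m$ proper ancestors in $U(\delta)$. Each $U_m$ is an antichain, so $\omega(U_m)\le1$.

Fix $m$ and put $t:=\lfloor m/2\rfloor$. For each $j<m$, a node $w\in U_m$ has one ancestor $w_j\in U_j$, at distance at least $m-j$. Let $H_w$ be the set of buyers in $D_w$ who lie in a heavy block of each of $w_0,\dots,w_{t-1}$.

Consider the classes at a fixed node $u$ in the subtree of $w$. Being heavy for the ancestor $u^h$ prescribes the bit $c_h$ as a function of $c_1,\dots,c_{h-1}$. The $t$ ancestors prescribe $t$ different bits. Reading the string from left to right shows that exactly a $2^{-t}$ fraction of the classes at $u$ lie in $H_w$. By (1), $s(H_w)=2^{-t}s(D_w)$. Lemma 1 and (2) then give
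$$\mathbb E[M(H_w)]\le2.2\cdot2^{-t/2}\,\omega(w).$$

The buyer who closes $w$ is active and belongs to $D_w$. That buyer is either in $H_w$ or in a light block of some $w_j$ with $j<t$. Each block is located at a single node, so
$$Z_w\le M(H_w)+\sum_{j<t}\ \sum_{\substack{B\subseteq D_w\\ B\text{ a light block of }w_j}}G(B).$$

Take expectations and sum over $w\in U_m$. The sets $D_w$ are disjoint, so each light block of a given node in $U_j$ appears at most once. It appears only if its distance from that node is at least $m-j$. By Lemmas 5 and 6, and since $48^{1/4}\le2.64$ and $\omega(U_j)\le1$,
$$2.2\,\delta\,\omega(U_m)\le\sum_{w\in U_m}\mathbb E[Z_w]\le2.2\cdot2^{-t/2}+2.64\,\delta^{-5/4}\sum_{j<t}\ \sum_{h\ge m-j}2^{-h/2}.$$
Because $m-t\ge t$, the double sum is at most
$$\frac{2^{-(m-t+1)/2}}{(1-2^{-1/2})^2}\le8.25\cdot2^{-t/2}.$$
Dividing by $2.2\,\delta$ yields
$$\omega(U_m)\le\big(\delta^{-1}+9.9\,\delta^{-9/4}\big)2^{-t/2}\le K\,2^{-t/2},\qquad K:=11\,\delta^{-9/4}.$$

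Each $t$ corresponds to two values of $m$. Use the bound $1$ for $t<\lceil2\log_2K\rceil$, and the geometric bound for larger $t$. Then
$$\omega\big(U(\delta)\big)\le2\Big(2\log_2K+1+\frac1{1-2^{-1/2}}\Big)\le23+9\log_2(1/\delta).\qquad∎$$
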